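\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\CPMM}{\mathcal{CPMM}}

\begin{document}

\title[Constant slope on the extended real line]{A short proof of the
constant slope theorem on the extended real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Misiurewicz and Roth proved that a continuous, mixing, countably
piecewise monotone Markov interval map is conjugate to a map of
constant slope $\lambda>1$ on a closed subinterval of the extended
real line exactly when its transition matrix has a nonnegative
eigenvector, summable or not, with eigenvalue $\lambda$. We give a
short, self-contained proof. The hard step, continuity of the
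conjugacy, becomes a pigeonhole argument with three intervals.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An interval map has \emph{constant slope} if it stretches all of its
monotone pieces by one and the same factor. Many maps take this form
after a change of coordinate. With finitely many pieces, transitivity
is enough, by a theorem of Parry~\cite{Pa}, and positive entropy still
gives a semiconjugacy, by a theorem of Milnor and Thurston~\cite{MT}.

With countably many pieces such a coordinate may fail to
exist~\cite{MR1}. For Markov maps, Bobok~\cite{Bo} showed that constant
slope models of finite length come from the summable nonnegative
eigenvectors of the transition matrix. Misiurewicz and Roth~\cite{MR2},
answering a question of Bobok and Bruin, removed the summability
condition for continuous mixing maps by allowing the model to have
infinite length. The purpose of this note is to simplify the proof of
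their theorem.

An eigenvector assigns a weight to each interval of each refinement of
the Markov partition, and these weights are to be the lengths in the
new coordinate. The difficulty is that the coordinate might jump, or in
other words have an atom. For a summable eigenvector this is easily
excluded, since the weights in the $n$th refinement are
$O(\lambda^{-n})$. The later constructions known to us~\cite{BR,BBPRV}
also assume summability. For the general case, the proof in~\cite{MR2}
splits a dense set of points into half-points, extends both the map and
the intermediate value theorem to the split space, and follows the
orbit of an atom through several cases in order to produce infinitely
many atoms of equal mass in a bounded region.

We work with intervals throughout. If the weights of a nested sequence
of intervals had a positive limit, we could pass to an interval whose
weight barely exceeds that limit. A \emph{single} additional
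subinterval of comparable weight then gives a contradiction, and the
pigeonhole principle supplies one. This argument, Lemma~\ref{lem:atoms},
takes the place of Sections~5 and~6 of~\cite{MR2}.

The framework around that lemma is not new. The weights and the formula
for the conjugacy are those of~\cite{MR2}, which follows~\cite{Bo}
and~\cite[Theorem~4.6.8]{ALM}. The idea of using the intermediate value
theorem to find extra preimages of an atom is also from~\cite{MR2}.
Continuity is deduced from the decay of weights along nested intervals
in~\cite[Section~3]{BBPRV}, in the summable setting. No result of these
works is assumed below.

After fixing terminology in Section~\ref{sec:def}, we state the theorem
in Section~\ref{sec:main}. Section~\ref{sec:begin} proves necessity and
introduces the weights, Section~\ref{sec:atom} rules out atoms, and
Section~\ref{sec:finish} builds the conjugacy.

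\section{Definitions and Background}\label{sec:def}

We use the terminology of~\cite{MR2}. Give $[-\infty,\infty]$ the order
topology, and write $|A|\in[0,\infty]$ for the length of an interval
$A$. Let $f$ be a continuous self-map of $[a,b]$, where
$-\infty\le a<b\le\infty$. A \emph{partition set} for $f$ is a closed,
at most countable set $P\subset[a,b]$ such that $a,b\in P$,
$f(P)\subset P$, and $f$ is monotone on every component of
$[a,b]\setminus P$. These components are the \emph{basic intervals},
and they form the set $\B(P)$. The continuous maps that have a
partition set make up the class $\CPMM$ of \emph{countably piecewise
monotone Markov} maps. Such a map has \emph{constant slope} $\lambda$
if, for some partition set, it is affine with slope $\pm\lambda$ on
every basic interval.

If $I$ is a basic interval, then $f(I)$ is an interval with endpoints
in $P$, so it contains every basic interval that it meets. The
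\emph{transition matrix} $T$, indexed by $\B(P)$, has $T_{IJ}=1$ when
$J\subset f(I)$ and $T_{IJ}=0$ otherwise. A \emph{nonnegative
eigenvector} of $T$ with eigenvalue $\lambda$ is a family of numbers
$v_I\in[0,\infty)$, not all zero, with
\begin{equation}\label{eq:eigen}
\sum_{J\subset f(I)}v_J=\lambda v_I\qquad\text{for all }I\in\B(P).
\end{equation}
The family need not be summable, or even bounded.

Finally, $f$ is \emph{topologically mixing} if for all nonempty open
sets $U,V$ the set $f^m(U)$ meets $V$ for all large $m$.

\section{Statement of the Main Result}\label{sec:main}

\begin{theorem}[{Misiurewicz and Roth~\cite[Theorem~3.1]{MR2}}]
\label{thm:main}
Suppose that $f\in\CPMM$ is topologically mixing, with partition set
$P$ and transition matrix $T$, and let $\lambda>1$. The following are
equivalent.
\begin{enumerate}[\upshape(a)]
\item There is a homeomorphism $\psi$ from the domain of $f$ onto a
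closed subinterval of $[-\infty,\infty]$ such that
$g=\psi\circ f\circ\psi^{-1}\in\CPMM$ has constant slope $\lambda$.
\item $T$ has a nonnegative eigenvector $v$ with eigenvalue $\lambda$.
\end{enumerate}
Given $v$, one can choose $\psi$ so that $|\psi(I)|=v_I$ for every
$I\in\B(P)$.
\end{theorem}

Neither condition is affected by a change of coordinate in the domain
of $f$, so we let this domain be $[0,1]$.

\section{Beginning the Proof}\label{sec:begin}

Let $U$ be a nondegenerate interval and let $0<x\le y<1$. For large $m$
the interval $f^m(U)$ meets both $(0,x)$ and $(y,1)$. Hence
\begin{equation}\label{eq:mix}
f^m(U)\supset[x,y]\qquad\text{for all large }m.
\end{equation}
In particular $f$ is not constant on any nondegenerate interval, so it
is strictly monotone on each basic interval. Also $f$ is not injective,
since disjoint intervals acquire overlapping images. Thus
$P\ne\{0,1\}$, and we fix a point $p\in P\cap(0,1)$.

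We first dispose of the easy implication. The argument is essentially
Bobok's, as presented in~\cite[Lemma~4.1]{MR2}.

\begin{lemma}\label{lem:nec}
In Theorem~\ref{thm:main}, \textup{(a)} implies \textup{(b)}.
\end{lemma}

\begin{proof}
Put $v_I=|\psi(I)|\in(0,\infty]$. On $\psi(I)$ the map $g$ is
continuous, strictly monotone, and has slope $\pm\lambda$ off a closed
countable set. Countable sets have length zero, so $g$ multiplies the
length of every subinterval of $\psi(I)$ by $\lambda$. As $P$ is
countable, this gives~\eqref{eq:eigen}, possibly with infinite terms.

By~\eqref{eq:eigen}, the union of $P$ and the basic intervals $I$ with
$v_I<\infty$ is forward invariant. By mixing, then, the entries of $v$
are all finite or all infinite. In the second case
$\psi(P)=\{-\infty,c,\infty\}$, where $c=\psi(p)$, and $g$ is affine on
each side of $c$. The point $g(c)$ is finite and lies in $\psi(P)$, so
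$g(c)=c$ and $|g(x)-c|=\lambda|x-c|$ for all real $x$. Then no image of
$(c+1,\infty)$ meets $(c-1,c+1)$, contrary to mixing.
\end{proof}

From now on we assume (b) and fix the eigenvector $v$. Let
\[
P_n=f^{-n}(P),\qquad Q=\bigcup_{n\ge0}P_n,
\]
and let $\B_n$ be the set of components of $[0,1]\setminus P_n$, so
that $\B_0=\B(P)$. The sets $P_n$ are closed and increase with $n$.
They are countable, because a point has at most one preimage in each
basic interval. The set $Q$ is dense, by~\eqref{eq:mix} with $x=y=p$.

If $K\in\B_{n+1}$, then $f$ maps $K$ homeomorphically onto an open
interval that misses $P_n$ and has its endpoints in $P_n$; that is,
$f(K)\in\B_n$. Consequently $f^n$ maps each $K\in\B_n$ homeomorphically
onto a basic interval, and we define the \emph{weight} of $K$ by
\[
w_n(K)=\lambda^{-n}v_{f^n(K)}.
\]

\begin{lemma}\label{lem:weights}
Let $K\in\B_n$ and $m\ge n$.
\begin{enumerate}[\upshape(i)]
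\item $w_n(K)$ is the sum of $w_m(L)$ over all $L\in\B_m$ contained in
$K$.
\item The sum of $v_I$ over all basic intervals $I$ that meet $f^m(K)$
is at most $\lambda^m w_n(K)$.
\item $w_n(K)>0$.
\item If $0<x<y<1$, the sum of $v_I$ over all basic intervals $I$ that
meet $[x,y]$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By induction it suffices to take $m=n+1$. Let $I=f^n(K)$. The
homeomorphism $f^{n+1}\colon K\to f(I)$ carries $K\setminus P_{n+1}$
onto $f(I)\setminus P$, so it matches the intervals $L$ with the basic
intervals $J\subset f(I)$. By~\eqref{eq:eigen} the sum equals
$\lambda^{-n-1}\lambda v_I=w_n(K)$.

(ii) If $z\in K$ and $f^m(z)\in I$, then $z\notin P_m$. So $z$ lies in
some $L\in\B_m$, and we have $L\subset K$ and $f^m(L)=I$. Thus each
such $I$ accounts for its own term $\lambda^{-m}v_I$ of the sum in (i).

(iii) Take $I$ with $v_I>0$, and apply (ii) with $m$ so large that
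$f^m(K)$ meets $I$.

(iv) Apply (ii) with $m$ so large that $f^m(K)\supset[x,y]$.
\end{proof}

\section{Excluding Atoms}\label{sec:atom}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:atoms}
If $K_n\in\B_n$ and $K_{n+1}\subset K_n$ for all large $n$, then
$w_n(K_n)\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:weights}(i) these weights are eventually
nonincreasing. Suppose that their limit $\delta$ is positive, and fix a
large $N$ with
\begin{equation}\label{eq:tight}
w_N(K_N)<(1+\lambda^{-2})\,\delta.
\end{equation}
For $n\ge N$, the basic interval $I_n=f^n(K_n)$ satisfies
$v_{I_n}=\lambda^n w_n(K_n)\ge\lambda^n\delta$, and
$v_{I_{n+1}}/v_{I_n}\to\lambda>1$. Choose $n\ge N$ so large that
$v_{I_n}<v_{I_{n+1}}<v_{I_{n+2}}$ and, by~\eqref{eq:mix}, that
$p\in f^m(K_N)$ for all $m\ge n$.

The basic intervals $I_n,I_{n+1},I_{n+2}$ are distinct, so two of them
lie on the same side of $p$. Call these $I_k$ and $I_m$, with $I_k$ the
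nearer to $p$. The interval $f^m(K_N)$ contains $p$ and $I_m$, and
therefore also $I_k$. Since $k\ge m-2$, Lemma~\ref{lem:weights}(ii)
gives
\[
\lambda^m w_N(K_N)\ \ge\ v_{I_m}+v_{I_k}\ \ge\
(\lambda^m+\lambda^{m-2})\,\delta,
\]
which contradicts~\eqref{eq:tight}.
\end{proof}

\section{Completing the Proof of Theorem~\ref{thm:main}}
\label{sec:finish}

For $x\le y$ in $Q$, choose $n$ with $x,y\in P_n$ and put
\begin{equation}\label{eq:d}
d(x,y)=\sum_{K\in\B_n,\ K\subset(x,y)}w_n(K).
\end{equation}
By Lemma~\ref{lem:weights}(i) the choice of $n$ does not matter, and so
$d(x,z)=d(x,y)+d(y,z)$ for $x\le y\le z$. If $x<y$, the sum is nonempty
because $P_n$ is countable, so it is positive by (iii). If $0<x<y<1$,
it is finite by (i) and (iv).

Set $\psi(x)=d(p,x)$ for $x\ge p$ and $\psi(x)=-d(x,p)$ for $x\le p$,
and restrict $\psi$ to the set $Q'\subset Q$ on which it is finite.
Then $Q'\supset Q\cap(0,1)$, and
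\[
\psi(y)-\psi(x)=d(x,y)>0\qquad\text{for }x<y\text{ in }Q'.
\]
Let $\alpha=\inf\psi(Q')$ and $\beta=\sup\psi(Q')$, taken in
$[-\infty,\infty]$.

\begin{lemma}\label{lem:dense}
The set $\psi(Q')$ is dense in $[\alpha,\beta]$.
\end{lemma}

\begin{proof}
Otherwise there are $x<y$ in $Q'$ and a nonempty open interval
$G\subset[\psi(x),\psi(y)]$ that misses $\psi(Q')$. Let $n$ be large
enough that $x,y\in P_n$. To each $K=(s,t)$ in the sum~\eqref{eq:d}
associate the interval $\widehat K=(\psi(s),\psi(t))$, of length
$w_n(K)$. These are disjoint subintervals of $[\psi(x),\psi(y)]$ whose
lengths add up to $\psi(y)-\psi(x)$. So one of them, say
$\widehat K_n$, meets $G$. Its endpoints are not in $G$, so it contains
$G$, and $w_n(K_n)\ge|G|$. Moreover $K_{n+1}\subset K_n$, for otherwise
these two intervals would be disjoint, and so would $\widehat K_{n+1}$
and $\widehat K_n$. This contradicts Lemma~\ref{lem:atoms}.
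\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Lemma~\ref{lem:nec}, only the construction of the conjugacy
remains. The map $\psi$ is an increasing bijection from a dense subset
of $[0,1]$ onto a dense subset of $[\alpha,\beta]$, so it extends to an
increasing homeomorphism $\psi\colon[0,1]\to[\alpha,\beta]$. Then
$g=\psi\circ f\circ\psi^{-1}$ belongs to $\CPMM$, with partition set
$\psi(P)$.

Let $I=(s,t)$ be a basic interval. At least one of $s,t$ lies in
$(0,1)$, and $d(s,t)=v_I<\infty$. So both lie in $Q'$, and
$|\psi(I)|=v_I$.

Now take $x<y$ in $I\cap Q$, say $x,y\in P_{n+1}$. Since $f$ is
strictly monotone on $I$, the points $f(x),f(y)$ lie in
$P_n\cap(0,1)$, and $K\mapsto f(K)$ matches the members of $\B_{n+1}$
between $x$ and $y$ with the members of $\B_n$ between $f(x)$ and
$f(y)$. As $w_n(f(K))=\lambda w_{n+1}(K)$, summation gives
\[
|\psi(f(y))-\psi(f(x))|=\lambda\,|\psi(y)-\psi(x)|.
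\]
By continuity this holds for all $x,y\in I$. Hence the monotone map
$g|_{\psi(I)}$ is affine with slope $\pm\lambda$.
\end{proof}

\begin{remark}
Since $|\psi(I)|=v_I$, we have $-\alpha=\sum_{I\subset(0,p)}v_I$ and
$\beta=\sum_{I\subset(p,1)}v_I$. As in~\cite{MR2}, the model lives on a
bounded interval, an extended half-line or the extended real line
according as two, one or none of these series converge.
\end{remark}

\begin{remark}
The two counterexamples of~\cite{MR2} show where the hypotheses enter.
For the piecewise continuous map in Section~11 of that paper, the image
of an interval need not be an interval, and Lemma~\ref{lem:atoms}
fails: there is a nested sequence with weights $1+2^{-n}$. For the
transitive, nonmixing map in Section~12, the eigenvector is not
summable near the midpoint of the domain, so
Lemma~\ref{lem:weights}(iv) fails.
\end{remark}

\end{document}
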